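\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\K}{\mathsf K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\ts}{\widetilde\sigma}
\newcommand{\qq}[1]{[\![#1]\!]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

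\title{Eigenvector distributions and shrinker limits for\\ spiked covariance matrices by block rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding, Li and Yang showed that the non-outlier eigenvectors of a general spiked sample covariance matrix have asymptotically Gaussian projections, and deduced the limit of every shrinker in Stein's invariant estimator. We give a short proof of both results. It uses neither Dyson Brownian motion nor multi-resolvent local laws. Its main step is that, in the presence of a small Gaussian component, rotating a block of neighbouring singular vectors changes the density of the matrix very little. The proof covers the bulk and all edges at once, removes the assumption that third moments vanish, and allows a different direction of projection for each eigenvector.
\end{abstract}

\section{Introduction}

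A rotation invariant estimator of a $p\times p$ covariance matrix $\Sigma$ keeps the sample eigenvectors $u_1,\dots,u_p$ and replaces the sample eigenvalues by \emph{shrinkers}. For the usual loss functions, the best shrinkers are explicit functions of the overlaps
\[
u_k^\top\ell(\Sigma)u_k,\qquad \ell(x)=x,\ x^{-1},\ \log x,\ \dots,
\]
averaged over the null space when $p$ exceeds the sample size $n$. Ding, Li and Yang \cite{DLY} found the limit of each overlap when $p\asymp n$ and $\Sigma$ is a finite rank deformation of a general matrix. The hard part of their work is a central limit theorem for the projections of the non-outlier eigenvectors. We prove that theorem, and the limits of the overlaps, from the anisotropic local law and eigenvalue rigidity of Knowles and Yin \cite{KY}. No other probabilistic result on random matrices with general covariance is used.

\subsection{Related works on shrinkers}

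Ledoit and P\'ech\'e \cite{LP} computed the overlaps after averaging over many indices. Donoho, Gavish and Johnstone \cite{DGJ} treated the outliers when $\Sigma$ is a deformation of the identity. Individual non-outlier overlaps were obtained in \cite{DLY} and, for non-spiked $\Sigma$, by Lin and Pan \cite{LinPan}. Nykyforchyn \cite{Nyk} recently proved optimal bulk estimates for complex data. The last two papers rest on multi-resolvent local laws. They give much better rates than ours, but not the distribution of the eigenvectors.

\subsection{Related works on eigenvector distributions}

Gaussian fluctuations of the eigenvectors of Wigner matrices were first proved under moment matching conditions \cite{KY13,TV12}. Bourgade and Yau \cite{BY} removed these conditions with the eigenvector moment flow, which Marcinek and Yau \cite{MY} extended to several directions. The proof in \cite{DLY} analyses this flow for a rectangular Dyson Brownian motion. It also needs level repulsion estimates, adapted from \cite{BKYY,LY}, and a local law for a new interpolating ensemble.

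For generalized Wigner matrices, Benigni and Lopatto \cite{BL} have recently dispensed with the moment flow. They compare the Dyson vector flow with a reference dynamics that has an Ornstein--Uhlenbeck part, and then apply the Green function comparison of \cite{KY13}.

\subsection{An overview of the results and the method}

Like \cite{BY,BL,DLY}, we first treat a matrix $Y_0+\sqrt t\,\Gamma$ with a small Gaussian component, and then remove that component. Two static arguments replace the dynamics and the level repulsion estimates.

The first is a change of measure. Rotate $M$ consecutive left and right singular vectors of $Y_0$ by the same orthogonal matrix. The corresponding singular values are nearly equal, so $Y_0$ hardly moves, and the Gaussian component absorbs the difference. Hence independent Haar rotations can be inserted in all blocks, one after another (Lemma \ref{lem:rotation}). After that, Gaussianity is the classical fact that a uniform vector on a large sphere is almost Gaussian.

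The second is a gap bound. Given everything else, one singular value of $Y_0+\sqrt t\,\Gamma$ has a density which is locally the modulus of a polynomial of small degree times an almost log-linear function. Such a density cannot concentrate (Lemma \ref{lem:gap}).

To our knowledge these two arguments are new in this context, although \emph{exact} invariance under block rotations is a familiar tool (see e.g.\ \cite{LaiYang}). The other ideas are borrowed. Matching with a Gaussian divisible law is due to Erd\H os, Yau and Yin \cite{EYY}. The comparison is the four moment method of Tao and Vu \cite{TV11,TV12}, including their cutoff for small gaps. Spikes are handled by the usual finite rank identities, as in \cite{BKYY}. For the outlier overlaps we perturb $\Sigma$ and differentiate, an idea that \cite{DLY} applies to the resolvent.

\medskip\noindent{\bf Outline of the paper.}
Section \ref{sec:main} states the results, and Section \ref{sec:proof} proves the central limit theorem. Appendix \ref{app:prelim} records the input from \cite{KY} and extends it to spiked models. Appendix \ref{app:main} derives the limits of the overlaps. Appendix \ref{app:blocks} proves two auxiliary estimates.

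\medskip\noindent{\bf Notations.}
The letters $c,C$ denote positive constants, and $\lesssim$, $\asymp$ are relations up to such constants. An event holds with high probability (w.h.p.) if its complement has probability $O(n^{-D})$ for every $D$. We write $\xi\prec\zeta$, or $\xi=O_\prec(\zeta)$, if $|\xi|\le n^\epsilon\zeta$ w.h.p.\ for every $\epsilon>0$. All estimates are uniform in indices and in bounded deterministic vectors. We set $\qq{a,b}=[a,b]\cap\mathbb Z$ and
\[
\cH(Y)=\begin{pmatrix}0&Y\\Y^\top&0\end{pmatrix}.
\]

\section{Main results}\label{sec:main}

\subsection{The model and the assumptions}

Let $v_1,\dots,v_p$ be an orthonormal basis of $\R^p$, and let
\[
\Sigma_0=\sum_i\sigma_iv_iv_i^\top,\qquad \Sigma=\sum_i\ts_iv_iv_i^\top,
\]
with both sequences non-increasing and $\ts_i=\sigma_i$ for $i>r$. Here $r\ge0$ is fixed. For a $p\times n$ random matrix $X$, put $Y=\Sigma^{1/2}X$. Let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of $YY^\top$, with orthonormal eigenvectors $u_k$. Write $s_k=\sqrt{\lambda_k}$, $\K=p\wedge n$ and $c_n=p/n$. If $p>n$, let $U_0=(u_{n+1},\dots,u_p)$.

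For $z\in\C_+$, let $m(z)$ be the unique solution in $\C_+$ of
\begin{equation}\label{eq:h}
z=h(m),\qquad h(\omega)=-\frac1\omega+\frac1n\sum_{i=1}^p\frac1{\omega+\sigma_i^{-1}}.
\end{equation}
It is the Stieltjes transform of a probability measure $\varrho$, and we extend it to real arguments by continuity. The support of $\varrho$ in $(0,\infty)$ consists of intervals $[a_{2j},a_{2j-1}]$, $j\in\qq{1,J}$, with $a_1>\dots>a_{2J}$. The points $b_j=m(a_j)$ are real critical points of $h$. The numbers $n_j=n\varrho([a_{2j},\infty))$ are integers, and $n_J=\K$; we put $n_0=0$. See \cite[Section 2 and Lemma A.1]{KY} for these facts. For $k\in\qq{1,\K}$, define $\gamma_k$ by $n\varrho([\gamma_k,\infty))=k-1/2$.

\begin{assumption}\label{ass}
For some constant $\tau>0$ the following hold.
\begin{enumerate}
\item[(i)] $\tau\le c_n\le\tau^{-1}$ and $|c_n-1|\ge\tau$.
\item[(ii)] The entries of $X$ are i.i.d.\ and real, with mean $0$, variance $1/n$, and $\E|\sqrt nX_{11}|^a\le C_a$ for every $a\in\mathbb N$.
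\item[(iii)] $\tau\le\sigma_p\le\sigma_1\le\tau^{-1}$. Also $a_j\ge\tau$, $|a_j-a_{j'}|\ge\tau$ and $|b_j+\sigma_i^{-1}|\ge\tau$ for all $i$ and $j\ne j'$. For each fixed $\epsilon>0$, the density of $\varrho$ is bounded below on the intervals $[a_{2j}+\epsilon,a_{2j-1}-\epsilon]$.
\item[(iv)] $-b_1^{-1}+\tau\le\ts_i\le\tau^{-1}$ and $|\ts_i-\ts_{i'}|\ge\tau$ for all $i,i'\in\qq{1,r}$ with $i\ne i'$.
\end{enumerate}
\end{assumption}

These are the hypotheses of \cite{DLY}, without their condition $\E X_{11}^3=0$.

\subsection{Limits of the shrinkers}

For $x>0$ and $i\le r$, define
\[
\Phi(x)=\frac{c_n}x\,\Sigma\,|1+m(x)\Sigma|^{-2},\qquad \fa_i=h(-\ts_i^{-1}).
\]
For a function $\ell$, define
\begin{gather*}
\psi_i(\ell)=\frac1{\fa_i}\bigg(h'(-\ts_i^{-1})\frac{\ell(\ts_i)}{\ts_i}+\frac1n\sum_{j=1}^p\frac{\ell(\sigma_j)\sigma_j}{(1-\sigma_j/\ts_i)^2}\bigg),\\
\vartheta(\ell,x)=\frac1p\sum_{j>r}\ell(\sigma_j)\,v_j^\top\Phi(x)v_j,\qquad
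\vartheta(\ell,0)=\frac1{p-n}\sum_{j>r}\frac{\ell(\sigma_j)}{1+m(0)\sigma_j}.
\end{gather*}
The formula for $\psi_i$ is that of \cite{DLY}, simplified by $m(\fa_i)=-\ts_i^{-1}$ and $m'(\fa_i)h'(-\ts_i^{-1})=1$.

\begin{theorem}[Shrinkers]\label{thm:shrink}
Under Assumption \ref{ass}, there is $c>0$ such that for every continuous $\ell$ on $(0,\infty)$,
\begin{align}
\E\big|u_i^\top\ell(\Sigma)u_i-\psi_i(\ell)\big|&\lesssim n^{-c},&&i\in\qq{1,r},\label{eq:out}\\
\E\big|u_k^\top\ell(\Sigma)u_k-\vartheta(\ell,\gamma_k)\big|&\lesssim n^{-c},&&k\in\qq{r+1,\K},\label{eq:bulk}\\
\E\big|(p-n)^{-1}\tr[U_0^\top\ell(\Sigma)U_0]-\vartheta(\ell,0)\big|&\lesssim n^{-c},&&\text{if }p>n.\label{eq:null}
\end{align}
\end{theorem}

\subsection{Distribution of the eigenvectors}

\begin{theorem}[Eigenvector distribution]\label{thm:clt}
Suppose that Assumption \ref{ass} holds, and fix $L$. There is $c>0$ such that, for distinct $k_1,\dots,k_L\in\qq{r+1,\K}$ and deterministic $q_1,\dots,q_L\in\R^p$ of bounded norm,
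\begin{equation}\label{eq:clt}
\E\prod_{j=1}^L\cos\big(\sqrt p\,\ip{q_j}{u_{k_j}}\big)=\exp\Big(-\frac12\sum_{j=1}^Lq_j^\top\Phi(\gamma_{k_j})q_j\Big)+O(n^{-c}).
\end{equation}
Consequently, if $\xi_1,\dots,\xi_L$ are uniform signs, independent of each other and of $X$, then the vector $(\xi_j\sqrt p\,\ip{q_j}{u_{k_j}})_{j\le L}$ is tight. Its expectations of bounded continuous functions agree up to $o(1)$ with those of a vector of independent centered Gaussians with variances $q_j^\top\Phi(\gamma_{k_j})q_j$.
\end{theorem}

The second statement follows from the first. Indeed, replacing the $q_j$ by scalar multiples turns the left side of \eqref{eq:clt} into the characteristic function. The variances are bounded, so L\'evy's theorem applies along subsequences. The theorem of \cite{DLY} is the case $q_1=\dots=q_L$; the general case is left there for future work.

\begin{theorem}[Quantum unique ergodicity]\label{thm:que}
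Under Assumption \ref{ass}, there is $c>0$ such that, for $k\in\qq{r+1,\K}$ and deterministic symmetric $A$ with $\|A\|\le1$,
\[
\E\big|u_k^\top Au_k-p^{-1}\tr[A\Phi(\gamma_k)]\big|^2\lesssim n^{-c}.
\]
\end{theorem}

\begin{remark}
The statements in \cite{DLY} have $\gamma_{k-r}$ in place of $\gamma_k$. If these two quantiles lie in the same component of $\supp\varrho$, then $\|\Phi(\gamma_k)-\Phi(\gamma_{k-r})\|\lesssim n^{-1/3}$ and the two versions are equivalent. This covers all $k$ except $k\in\qq{n_j+1,n_j+r}$ with $1\le j<J$.

For these indices, $\lambda_k$ and $\gamma_{k-r}$ lie on opposite sides of a gap, and $\gamma_k$ must be used. For example, take $c_n=1/2$, $r=1$, $\ts_1=15$, and let half of the $\sigma_i$ equal $8$ and half equal $1$. Then $J=2$, and $y=-1/m(x)$ increases inside $(1,8)$ as $x$ crosses the gap. The ratio of the eigenvalues of $\Phi(x)$ belonging to $8$ and to $1$ is $8(y-1)^2/(8-y)^2$. It takes different values at the two ends of the gap, so the version with $\gamma_{k-r}$ fails at $k=n_1+1$.
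\end{remark}

\section{Proof strategy and key ingredients}\label{sec:proof}

\subsection{Outline of the proof}

We fix
\[
t=n^{-1/6},\qquad M=\lceil n^{1/50}\rceil,
\]
and let $\Gamma$ be a $p\times n$ matrix with i.i.d.\ $\mathcal N(0,1/n)$ entries. The a priori estimates used below are collected in Lemma \ref{lem:spiked}.

\begin{lemma}\label{lem:match}
There is a matrix $X'$ satisfying Assumption \ref{ass}(ii) with the following properties. The first three moments of its entries equal those of $X$, and the fourth moments differ by $O(tn^{-2})$. Moreover, $\Sigma^{1/2}X'$ has the law of $Y_0+\sqrt t\,\Gamma$, where $Y_0$ is independent of $\Gamma$ and
\[
Y_0=(\Sigma-t)^{1/2}\mathsf O\widehat X.
\]
Here $\mathsf O$ is a deterministic $p\times2p$ matrix with $\mathsf O\mathsf O^\top=I$, and $\widehat X$ has independent entries satisfying the moment conditions in (ii).
\end{lemma}

\begin{proof}
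Let $\theta=t/\tau$, $x=\sqrt nX_{11}$, and $\beta=\theta^{-1}[(1-\theta)^{-3/2}-(1-\theta)]\E x^3=O(1)$. Let $y$ be the centered variable supported on the two roots of $y^2=\beta y+1$. It is bounded, with $\E y^2=1$ and $\E y^3=\beta$. Let $X^\circ$ have i.i.d.\ entries, distributed as $x/\sqrt n$ with probability $1-\theta$ and as $y/\sqrt n$ otherwise. With independent copies $\Gamma_1,\Gamma_2$ of $\Gamma$, put
\[
X'=\sqrt{1-\theta}\,X^\circ+\sqrt\theta\,\Gamma_1,\qquad Y_0=\sqrt{1-\theta}\,\Sigma^{1/2}X^\circ+(\theta\Sigma-t)^{1/2}\Gamma_2.
\]
The moment relations follow from the choice of $\beta$. The equality in law holds because the Gaussian parts have the same covariance. Finally, let $\widehat X$ be $X^\circ$ stacked on $\Gamma_2$, and note that $(1-\theta)\Sigma+(\theta\Sigma-t)=\Sigma-t$.
\end{proof}

\begin{lemma}\label{lem:divisible}
The estimate \eqref{eq:clt} holds with $X'$ in place of $X$.
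\end{lemma}

To return to $X$, we cut off small gaps as in \cite{TV11}. Let
\[
\cQ_k=\sum_e\frac1{n^2(e-s_k)^2}\in(0,\infty],
\]
where $e$ runs over the eigenvalues of $\cH(Y)$, with one copy of $s_k$ removed. Fix a smooth $\chi:[0,\infty]\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$. For a small constant $\delta>0$, define
\[
\Theta_q(X)=\prod_{j=1}^L\chi(n^{-3\delta}\cQ_{k_j})\cos\big(\sqrt p\,\ip{q_j}{u_{k_j}}\big).
\]

\begin{lemma}\label{lem:gap}
For the matrix $X'$ and $k\in\qq{r+1,\K}$, we have $\P(\cQ_k>n^{3\delta})\lesssim n^{-\delta/2}$.
\end{lemma}

\begin{lemma}\label{lem:compare}
We have $|\E\Theta_q(X)-\E\Theta_q(X')|\lesssim n^{C_0\delta}t$, where $C_0$ does not depend on $\delta$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{thm:clt}]
Choose $\delta$ so that $n^{C_0\delta}t\le n^{-\delta/2}$. Lemma \ref{lem:gap} gives $\E\Theta_0(X')\ge1-O(n^{-\delta/2})$, and Lemma \ref{lem:compare} with $q=0$ gives the same bound for $X$. The product of cosines differs from $\Theta_q$ by at most $1-\Theta_0$. By Lemma \ref{lem:compare} again, its expectations for $X$ and $X'$ differ by $O(n^{-\delta/2})$. Now apply Lemma \ref{lem:divisible}.
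\end{proof}

\subsection{Block rotations and proof of Lemma \ref{lem:divisible}}\label{sec:rot}

In this subsection $Y=Y_0+\sqrt t\,\Gamma$, and its eigenvectors $u_k$ are multiplied by independent uniform signs. The left side of \eqref{eq:clt} is then $\E e^{\ii S}$, where
\[
S=\sqrt p\sum_j\ip{q_j}{u_{k_j}}.
\]
Write $Y_0=\sum_{l\le\K}s_l^0u_l^0(w_l^0)^\top$ for the singular value decomposition, and $\lambda_l^0=(s_l^0)^2$. For $B\subset\qq{r+1,\K}$, let $U_B$ and $W_B$ have columns $u_l^0$ and $w_l^0$, $l\in B$. Set
\[
Q_B=\sqrt p\,U_B^\top(q_1,\dots,q_L),\qquad F_B=|B|^{-1}Q_B^\top Q_B,\qquad F(x)=\big(q_i^\top\Phi(x)q_j\big)_{i,j\le L}.
\]
Let $P$ be the orthogonal projection onto the complement of the vectors $u_l^0$, $l\in\qq{r+1,\K}$. Its range consists of the outlier directions and the null space. The next two lemmas are proved in Appendix \ref{app:blocks}.

\begin{lemma}\label{lem:blocks}
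There is a deterministic partition of $\qq{r+1,\K}$ into blocks with $M\le|B|\le2M$ such that w.h.p., for every block $B$ and all $l,l'\in B$,
\begin{equation}\label{eq:blocks}
|s_l^0-s_{l'}^0|\lesssim Mn^{-2/3},\qquad\|F_B-F(\lambda_l^0)\|\lesssim n^{-c}.
\end{equation}
In particular $\|Q_B\|_{HS}^2\lesssim M$.
\end{lemma}

\begin{lemma}\label{lem:exc}
For $k\in\qq{r+1,\K}$ and a deterministic unit vector $q$, we have $\sqrt p\,\ip{Pq}{u_k}\prec\sqrt t$.
\end{lemma}

Let $O_B$ be independent Haar distributed orthogonal matrices of size $|B|$, and let $e_1,\dots,e_L$ be the standard basis of $\R^L$. Put
\[
y_{Bj}=U_B^\top u_{k_j},\qquad S_B=\sum_j\ip{Q_Be_j}{y_{Bj}},\qquad S_B'=\sum_j\ip{Q_Be_j}{O_By_{Bj}}.
\]
By Lemma \ref{lem:exc}, $S=\sum_BS_B+O_\prec(\sqrt t)$. The following lemma is the heart of the proof.

\begin{lemma}\label{lem:rotation}
Conditionally on any $Y_0$ satisfying the conclusions of Lemma \ref{lem:blocks},
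\[
\Big|\E e^{\ii\sum_BS_B}-\E e^{\ii\sum_BS'_B}\Big|\lesssim n^{-1/30}\log n.
\]
\end{lemma}

\begin{proof}
Fix a block $B$ and an orthogonal matrix $O$ of size $|B|$. Let
\[
R=I+U_B(O-I)U_B^\top,\qquad R'=I+W_B(O-I)W_B^\top.
\]
Replacing $Y$ by $RYR'^\top$ replaces $y_{Bj}$ by $Oy_{Bj}$ and leaves the other blocks unchanged. Since $\Gamma$ is rotation invariant, $RYR'^\top$ has the law of $Y+\Delta$, where
\[
\Delta=U_B(OD_BO^\top-D_B)W_B^\top,\qquad D_B=\diag(s_l^0)_{l\in B}.
\]
The density of this law with respect to that of $Y$ is
\[
\mathcal D_O=e^{aZ-a^2/2},\qquad a=\sqrt{n/t}\,\|\Delta\|_{HS},
\]
where $Z$ is a standard Gaussian linear function of $\Gamma$. Subtracting a scalar from $D_B$ does not change $\Delta$, so \eqref{eq:blocks} gives
\[
a\lesssim\varsigma:=M^{3/2}n^{-1/12}.
\]
For $O=-I$ we have $\Delta=0$, so this rotation is an exact symmetry.

Order the blocks, and let $T_B=\sum_{B'<B}S'_{B'}+\sum_{B'>B}S_{B'}$. The difference to be estimated equals $\sum_B\E[e^{\ii T_B}(e^{\ii S_B}-e^{\ii S_B'})]$. Condition on all the Haar matrices. The variable $T_B$ is unchanged by rotations in the block $B$. The symmetry $O=-I$ reverses the signs of $S_B$ and $S_B'$, so the sine terms drop out. The change of measure with $O=O_B$ then gives
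\[
\E\big[e^{\ii T_B}(e^{\ii S_B}-e^{\ii S_B'})\big]
=\E\big[e^{\ii T_B}\big((1-\cos S'_B)-(1-\cos S_B)\big)\big]
=\E\big[e^{\ii T_B}(1-\cos S_B)(\mathcal D_{O_B}-1)\big].
\]
The event $|Z|>\log n$ contributes $O(n^{-2})$. Outside it, $|\mathcal D_{O_B}-1|\lesssim\varsigma\log n$. Furthermore,
\[
1-\cos S_B\le S_B^2\lesssim M\sum_j\|y_{Bj}\|^2,\qquad\sum_B\sum_j\|y_{Bj}\|^2\le L.
\]
Summing over the blocks gives $O(M\varsigma\log n+n^{-1})$, and $M\varsigma\asymp n^{-1/30}$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:divisible}]
It remains to compare $\sum_BS_B'$ with a Gaussian. Let $N$ be an independent $p\times L$ matrix of standard Gaussians, and let $f_j=F(\gamma_{k_j})^{1/2}e_j$. The vectors $u_{k_j}$ are orthonormal, so
\[
S''=\sum_j\ip{Nf_j}{u_{k_j}}
\]
is exactly Gaussian, with mean zero and variance $\sum_j\|f_j\|^2=\sum_jq_j^\top\Phi(\gamma_{k_j})q_j$.

Take polar decompositions $U_B^\top N=|B|^{1/2}V_BA_B$. The $V_B$ are uniformly distributed $|B|\times L$ matrices with orthonormal columns. They are independent of each other and of the positive matrices $A_B$, and $\E\|A_B-I\|^2\le\E\|A_B^2-I\|^2\lesssim1/M$. Since $O_B^\top Q_B$ has the law of $|B|^{1/2}V_BF_B^{1/2}$, we may couple so that the two are equal. Then
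\[
\sum_BS_B'-S''=\sum_j\Big(\sum_B|B|^{1/2}\big\langle V_B(F_B^{1/2}e_j-A_Bf_j),y_{Bj}\big\rangle-\ip{Nf_j}{Pu_{k_j}}\Big).
\]
Condition on $Y_0$, $Y$ and the signs. For each $j$, the terms in the bracket are independent and centered. We have $|B|\,\E\ip{V_Bx}{y}^2=\|x\|^2\|y\|^2$, and $\|F^{1/2}-F'^{1/2}\|^2\le\|F-F'\|$ for nonnegative matrices. With $k=k_j$, the second moment of the bracket is therefore at most a constant times
\begin{equation}\label{eq:secondmoment}
M^{-1}+\sum_B\|y_{Bj}\|^2\,\|F_B-F(\gamma_k)\|+\|Pu_k\|^2.
\end{equation}

By Lemma \ref{lem:spiked}(b) and $\|\Gamma\|\lesssim1$, w.h.p.
\[
\|(Y_0Y_0^\top-\gamma_k)u_k\|\le\|Y_0Y_0^\top-YY^\top\|+|\lambda_k-\gamma_k|\lesssim\sqrt t.
\]
On the range of $P$, the eigenvalues of $Y_0Y_0^\top$ are at distance $\gtrsim1$ from $\gamma_k$. Hence $\|Pu_k\|^2\lesssim t$. Next, $F$ is $\frac12$-H\"older on the interval $\mathcal I$ defined after \eqref{eq:spikegap}, which w.h.p.\ contains all $\lambda_l^0$ with $l\in\qq{r+1,\K}$. By \eqref{eq:blocks} and Jensen's inequality, the middle term in \eqref{eq:secondmoment} is at most a constant times
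\[
n^{-c}+\sum_l\ip{u_l^0}{u_k}^2|\lambda_l^0-\gamma_k|^{1/2}\lesssim n^{-c}+t^{1/4}.
\]
Thus $\E e^{\ii\sum_BS_B'}=\E e^{\ii S''}+O(n^{-c})$. Lemmas \ref{lem:exc} and \ref{lem:rotation} finish the proof.
\end{proof}

\subsection{Small gaps and proof of Lemma \ref{lem:gap}}

By Lemma \ref{lem:spiked}, w.h.p.\ the singular values $s_1,\dots,s_\K$ lie in $[c,C]$, and each interval of length $1/n$ contains $O_\prec(1)$ of them. If both gaps adjacent to $s_k$ exceed $n^{-1-\delta}$, it follows that $\cQ_k\prec n^{2\delta}$. So it suffices to prove
\begin{equation}\label{eq:gap}
\P(s_k-s_{k+1}\le n^{-1-\delta})\lesssim n^{-\delta/2},\qquad1\le k<\K.
\end{equation}

List the singular values of $Y=Y_0+\sqrt t\,\Gamma$ in a uniformly random order $x_1,\dots,x_\K$. Condition on $Y_0$, on the singular vectors listed in the same order, and on $x_2,\dots,x_\K$. The Jacobian of the singular value decomposition is $\prod_ix_i^{|n-p|}\prod_{i<j}|x_i^2-x_j^2|$; see \cite{ER}. Hence $x_1$ has conditional density
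\[
f(x)\ \propto\ x^{|n-p|}\prod_{i\ge2}|x^2-x_i^2|\,\exp\Big(-\frac n{2t}(x-\alpha)^2\Big),\qquad x>0,
\]
where $\alpha$ is determined by the conditioning.

Let $D=n^{\delta/8}$ and $\beta=1/(nD)$. Let $\mathcal G$ be the event that $x_2,\dots,x_\K$ lie in $[c,C]$, with at most $D$ of them in any interval of length $1/n$. It holds w.h.p. Let $y$ be the $k$-th largest of $x_2,\dots,x_\K$. On $\mathcal G$ and for $|x-y|\le2\beta$, write
\[
f=|\mathsf P|e^g,\qquad\mathsf P(x)=\prod_{i\ge2:\,|x_i-y|\le1/n}(x-x_i).
\]
Then $\deg\mathsf P\le2D$ and $|g''|\lesssim n/t+Dn^2\lesssim\beta^{-2}$.

Suppose $|x_0-y|\le\beta$. Of the two intervals of length $\beta$ with endpoint $x_0$, let $I$ be one on which $g'(x_0)(x-x_0)\ge0$. Then $g\ge g(x_0)-C$ on $I$. Markov's polynomial inequality \cite[Section 5.1]{BE} states that $\max_I|\mathsf P'|\le2(\deg\mathsf P)^2|I|^{-1}\max_I|\mathsf P|$. It implies $\int_I|\mathsf P|\gtrsim\beta D^{-2}\max_I|\mathsf P|$. Therefore
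\[
f(x_0)\lesssim D^2\beta^{-1}\int_{|x-y|\le2\beta}f(x)\,\dd x.
\]
Integrating over $|x_0-y|\le n^{-1-\delta}$ gives
\[
\P(|x_1-y|\le n^{-1-\delta},\,\mathcal G)\lesssim D^3n^{-\delta}\,\P(|x_1-y|\le2\beta,\,\mathcal G)\lesssim D^4n^{-\delta}/\K.
\]
The last step holds because the rank of $x_1$ is uniform, and on that event it is within $D+1$ of $k$.

The rank of $x_1$ is also independent of $Y$. When it equals $k$, we have $x_1=s_k$ and $y=s_{k+1}$. So the probability in \eqref{eq:gap} is at most $\K\,\P(|x_1-y|\le n^{-1-\delta})\lesssim D^4n^{-\delta}=n^{-\delta/2}$. \qed

\subsection{Comparison and proof of Lemma \ref{lem:compare}}

The function $\Theta_q$ is smooth on $\R^{p\times n}$. Indeed, it does not depend on the signs of the eigenvectors, and it vanishes near every matrix for which some $s_{k_j}$ is a multiple eigenvalue of $\cH=\cH(Y)$.

Fix an entry $(i,\mu)$, and let $\partial$ be the derivative in that entry. Then $\partial\cH=\mathsf E=ab^\top+ba^\top$, where $a=(\Sigma^{1/2}e_i,0)$ and $b=(0,e_\mu)$. Let $\mathcal V$ consist of $a$, $b$ and the vectors $(q_j,0)$. Let $\mathcal I'=\{\sqrt x:x\in\mathcal I\}$. Call a matrix \emph{good} if each $s_{k_j}$ is at distance at least $c$ from the complement of $\mathcal I'$, and
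\begin{equation}\label{eq:good}
\big|x^\top(\cH-E-\ii n^{-1+\delta})^{-1}y\big|\le C\qquad\text{for all }x,y\in\mathcal V,\ E\in\mathcal I'.
\end{equation}

\medskip\noindent{\bf Derivatives at a good matrix.}
We claim that
\begin{equation}\label{eq:deriv}
|\partial^d\Theta_q|\lesssim n^{C_0\delta},\qquad d\le5.
\end{equation}
We may assume that $\cQ_{k_j}\le2n^{3\delta}$ for all $j$, since otherwise the derivatives vanish. Fix $k=k_j$, and write $s=s_k$. Let $\varphi$ be the unit eigenvector of $\cH$ for $s$, whose first component is $u_k/\sqrt2$. Let $\cR$ be the inverse of $\cH-s$ on $\varphi^\perp$, extended by $\cR\varphi=0$. First order perturbation theory gives
\[
\partial s=\varphi^\top\mathsf E\varphi,\qquad\partial\varphi=-\cR\mathsf E\varphi,\qquad
\partial\cR=-\cR(\mathsf E-\partial s)\cR+\cR^2\mathsf E\varphi\varphi^\top+\varphi\varphi^\top\mathsf E\cR^2.
\]
Consider the following quantities, with $x,y\in\mathcal V$:
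\begin{equation}\label{eq:gens}
\sqrt n\,x^\top\varphi,\qquad n^{1-l}\,x^\top\cR^ly\quad(l\ge1),\qquad n^{-l}\tr\cR^l\quad(l\ge2).
\end{equation}
By the formulas above, the derivative of each of them is a polynomial in them, with coefficients independent of $n$. They include $\cQ_k=n^{-2}\tr\cR^2$ and, up to a bounded factor, $\sqrt p\,\ip{q_j}{u_k}$. So it suffices to bound each of them by $n^{C_l\delta}$.

By \eqref{eq:good}, the spectral measure $\nu_x$ of $\cH$ at $x\in\mathcal V$ gives mass $O(n^{-1+\delta})$ to each interval of length $1/n$ in $\mathcal I'$. This bounds the first quantity. Every other eigenvalue $e$ satisfies $n|e-s|\ge\cQ_k^{-1/2}$. Hence
\[
n^{1-l}\,x^\top|\cR|^lx\lesssim(1+\cQ_k)^{l/2}\int\frac{\nu_x(\dd e)}{|e-s|+1/n}\lesssim(1+\cQ_k)^{l/2}n^\delta\log n,
\]
and Cauchy--Schwarz bounds the second quantity. The third is at most $\cQ_k^{l/2}$. This proves \eqref{eq:deriv}.

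\medskip\noindent{\bf Replacing the entries.}
Replace the entries of $X$ by those of an independent $X'$, one at a time. Every intermediate matrix has independent entries, and its population covariance is $\Sigma$. In the notation of Appendix \ref{app:prelim},
\[
\cH-\zeta=\mathsf A\,H(\zeta^2,\Sigma)\,\mathsf A,\qquad\mathsf A=\diag(\zeta^{1/2}\Sigma^{1/2},\zeta^{-1/2}I).
\]
So each intermediate matrix is good w.h.p., by Lemma \ref{lem:spiked}. If the entry $(i,\mu)$ changes by at most $2n^{-1/4}$, the matrix stays good with constants $c/2$ and $2C$. This follows from Weyl's inequality and the Neumann series for the resolvent, whose terms involve only the quantities in \eqref{eq:good}.

Consider the step at $(i,\mu)$, and regard $\Theta_q$ as a function $f$ of that entry. We have shown that, on a high probability event determined by the other entries, \eqref{eq:deriv} holds for all values of the entry in $[-n^{-1/4},n^{-1/4}]$. On that event, expand $f$ to fourth order at $0$. The complementary event and the larger values of the entry contribute $O(n^{-3})$, because $|f|\le1$ and all moments are bounded. By Lemma \ref{lem:match}, the step changes the expectation by $O(n^{C_0\delta}(tn^{-2}+n^{-5/2}))$. Summing over the $pn$ entries proves the lemma. \qed

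\appendix

\section{Preliminary results}\label{app:prelim}

\subsection{The local law for the non-spiked model}

Write $z=E+\ii\eta$ and $\kappa=\min_j|E-a_j|$. We use the following deterministic facts from \cite[Section 2 and Appendix A]{KY}. For $\eta\ge0$ and $c\le|z|\le C$,
\begin{equation}\label{eq:facts}
|m(z)|\asymp1,\qquad\min_i|m(z)+\sigma_i^{-1}|\gtrsim1,\qquad|m'(z)|\lesssim(\kappa+\eta)^{-1/2},\qquad|h''(b_j)|\asymp1,
\end{equation}
and
\begin{equation}\label{eq:sqrt}
\im m(z)\asymp\sqrt{\kappa+\eta}\qquad\text{if }E\in\supp\varrho\cap(0,\infty).
\end{equation}
Moreover, $m$ is negative in the gaps between the components, and it maps $(a_1,\infty)$ increasingly onto $(b_1,0)\subset(-\sigma_1^{-1},0)$. In particular, $m$ is $\frac12$-H\"older, $n_j-n_{j-1}\gtrsim n$, and consecutive quantiles in one component differ by $O(n^{-2/3})$.

Let $\mathsf O$ be a deterministic $p\times\hat p$ matrix with $\mathsf O\mathsf O^\top=I$ and $\hat p\in\{p,2p\}$. Let $\widehat X$ be a $\hat p\times n$ matrix whose entries are independent and satisfy the moment conditions in Assumption \ref{ass}(ii). They need not be identically distributed. For $\Lambda\in\{\Sigma_0,\Sigma\}$, define
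\[
H(z,\Lambda)=\begin{pmatrix}-\Lambda^{-1}&\mathsf O\widehat X\\(\mathsf O\widehat X)^\top&-z\end{pmatrix},\qquad G=H^{-1},\qquad
\Pi(z,\Lambda)=\begin{pmatrix}-(\Lambda^{-1}+m(z))^{-1}&0\\0&m(z)\end{pmatrix}.
\]
When $\mathsf O\ne I$ we only use the upper left block of $G$.

\begin{lemma}[{\cite[Theorems 3.6, 3.7, 3.12 and Section 11.1]{KY}}]\label{lem:KY}
Suppose that Assumption \ref{ass}(i),(iii) hold. Fix $c,C,\epsilon>0$, and let $x,y$ be deterministic unit vectors. For $c\le|z|\le C$ and $\eta\ge n^{-1+\epsilon}$,
\begin{equation}\label{eq:ll}
x^\top\big(G(z,\Sigma_0)-\Pi(z,\Sigma_0)\big)y\prec\Psi(z):=\sqrt{\frac{\im m(z)}{n\eta}}+\frac1{n\eta}.
\end{equation}
For real $z\in[c,C]$ at distance at least $n^{-2/3+\epsilon}$ from $\supp\varrho$, the left side is $O_\prec(n^{-1/2}\kappa^{-1/4})$. The eigenvalues $\mu_k$ of $(\mathsf O\widehat X)^\top\Sigma_0\mathsf O\widehat X$ satisfy
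\begin{equation}\label{eq:rig}
\mu_k-\gamma_k\prec n^{-2/3}\big[(k-n_{j-1})\wedge(n_j+1-k)\big]^{-1/3},\qquad k\in\qq{n_{j-1}+1,n_j}.
\end{equation}
\end{lemma}

By the usual net argument, \eqref{eq:ll} holds simultaneously for all $z$ in its domain.

\subsection{Spikes}

We have $m(\fa_i)=-\ts_i^{-1}$. By Assumption \ref{ass}(iv) and the H\"older continuity of $m$, the points $\fa_1>\dots>\fa_r>a_1$ are separated by distances of order one. Since $h(m(z))=z$ and $h$ is Lipschitz on a fixed disc around $-\ts_i^{-1}$,
\begin{equation}\label{eq:spikegap}
|m(z)+\ts_i^{-1}|\gtrsim1\wedge|z-\fa_i|.
\end{equation}
Let $\mathcal I=[a_{2J}/2,a_1+c_0]$, where the constant $c_0>0$ is such that $\fa_i\ge a_1+2c_0$ for all $i$. By \eqref{eq:facts} and \eqref{eq:spikegap}, $\Phi$ is bounded and $\frac12$-H\"older on $\mathcal I$.

\begin{lemma}\label{lem:spiked}
Suppose that Assumption \ref{ass}(i),(iii),(iv) hold, and let $Y=\Sigma^{1/2}\mathsf O\widehat X$.
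\begin{enumerate}
\item[(a)] If also $\min_i|z-\fa_i|\ge c$, then $\|\Pi(z,\Sigma)\|\lesssim1$ and \eqref{eq:ll} holds with $\Sigma$ in place of $\Sigma_0$. In particular, for a deterministic unit vector $q$,
\[
q^\top(YY^\top-z)^{-1}q=-z^{-1}q^\top(1+m(z)\Sigma)^{-1}q+O_\prec(\Psi(z)).
\]
\item[(b)] $\lambda_i-\fa_i\prec n^{-1/2}$ for $i\le r$, and $\lambda_k-\gamma_k\prec n^{-2/3}$ for $k\in\qq{r+1,\K}$.
\item[(c)] $\sup_{x>0}|\#\{k:\lambda_k>x\}-n\varrho((x,\infty))|\prec1$, and $\ip q{u_k}^2\prec n^{-1}$ for $k\in\qq{r+1,\K}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ have columns $(v_i,0)$, $i\le r$, and let $\mathsf C=\diag(\sigma_i^{-1}-\ts_i^{-1})_{i\le r}\asymp I$. Then $H(z,\Sigma)=H(z,\Sigma_0)+V\mathsf CV^\top$. Writing $G=G(z,\Sigma_0)$, the Woodbury identity gives
\[
G(z,\Sigma)=G-GV\mathsf M^{-1}V^\top G,\qquad\mathsf M(z)=\mathsf C^{-1}+V^\top GV.
\]
The same identity holds for $\Pi$, with $\mathsf M$ replaced by
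\begin{equation}\label{eq:M}
\mathsf C^{-1}+V^\top\Pi(z,\Sigma_0)V=\diag\bigg(\frac{m(z)+\ts_i^{-1}}{\mathsf C_{ii}\,(m(z)+\sigma_i^{-1})}\bigg)_{i\le r}.
\end{equation}
Part (a) follows from \eqref{eq:spikegap} and \eqref{eq:ll}, since the upper left block of $G(z,\Sigma)$ is $z\Sigma^{1/2}(YY^\top-z)^{-1}\Sigma^{1/2}$.

For $x>0$, the Schur complement shows that $H(x,\Sigma)$ has exactly $\#\{k:\lambda_k>x\}$ positive eigenvalues, and similarly for $\Sigma_0$. Computing the inertia of $\left(\begin{smallmatrix}H(x,\Sigma_0)&V\\V^\top&-\mathsf C^{-1}\end{smallmatrix}\right)$ in two ways, we get, for $x\notin\{\mu_k\}$,
\[
\#\{k:\lambda_k>x\}-\#\{k:\mu_k>x\}=\#\{\text{negative eigenvalues of }\mathsf M(x)\}.
\]
For $x>a_1$, the $i$-th entry of \eqref{eq:M} has the sign of $x-\fa_i$. Taking $x=\fa_i\pm n^{-1/2+\epsilon}$ and using \eqref{eq:spikegap} and Lemma \ref{lem:KY}, we obtain the first claim in (b). This step does not use the ordering of the $\sigma_i$.

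Interlacing gives $\mu_k\le\lambda_k\le\mu_{k-r}$. With \eqref{eq:rig}, this proves the second claim in (b), unless $k\in\qq{n_j+1,n_j+r}$ for some $1\le j<J$. In that case take $x=a_{2j+1}+n^{-2/3+\epsilon}$. Integrating around $[a_{2j},a_1]$ and substituting $\omega=m(z)$ gives
\[
n_j=-\frac n{2\pi\ii}\oint m(z)\,\dd z=\frac n{2\pi\ii}\oint h(\omega)\,\dd\omega=\#\{i:-\sigma_i^{-1}>m(x)\}.
\]
As $n_j\ge r$, we have $m(x)<-\sigma_i^{-1}<-\ts_i^{-1}$ for all $i\le r$. So the entries of \eqref{eq:M} are positive and of order one, and $\mathsf M(x)>0$ w.h.p. Exactly $n_j$ eigenvalues then exceed $x$. Thus $\mu_k\le\lambda_k\le x$, which completes the proof of (b).

The first claim in (c) follows from \eqref{eq:rig}, \eqref{eq:sqrt} and interlacing. The second follows from (a), (b) and the bound $\ip q{u_k}^2\le\eta\im q^\top(YY^\top-\lambda_k-\ii\eta)^{-1}q$ with $\eta=n^{-1+\epsilon}$.
\end{proof}

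\subsection{Small changes of the population}

\begin{lemma}\label{lem:stable}
Change each $\sigma_i$ and $\ts_i$ by at most $s=o(1)$, and mark the new objects by $\bullet$. Then Assumption \ref{ass}(iii),(iv) still hold, with smaller constants. Moreover, $a_j^\bullet=a_j+O(s)$, and $m^\bullet=m+O(\sqrt s)$ uniformly on each fixed interval $[c,C]\subset(0,\infty)$.
\end{lemma}

\begin{proof}
By (i), both $\varrho$ and $\varrho^\bullet$ have their positive support in a fixed interval $[c,C]$. By \eqref{eq:facts}, $h^\bullet-h$ and its derivatives are $O(s)$ on a complex neighbourhood of $m([c,C])$ of fixed radius.

Since $|h''(b_j)|\asymp1$, on a fixed disc around $b_j$ we can write $h=a_j\pm\zeta^2$ and $h^\bullet=a_j^\bullet\pm(\zeta^\bullet)^2$. Here $a_j^\bullet=a_j+O(s)$, the maps $\zeta,\zeta^\bullet$ are conformal and real on $\R$, and $\zeta^\bullet-\zeta=O(s)$. So for $x$ near $a_j$, the equation $h^\bullet(\omega)=x$ has a root $\omega=m(x)+O(\sqrt s)$ of the following kind. On one side of $a_j^\bullet$, we have $\im\omega\asymp|x-a_j^\bullet|^{1/2}$. On the other side, $\omega$ is real and $(h^\bullet)'(\omega)>0$.

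For $x$ at distance of order one from the edges, $|h'(m(x))|\gtrsim1$, and the inverse function theorem gives a root $\omega=m(x)+O(s)$. If $x\in\supp\varrho$, then $\im\omega\gtrsim1$. Otherwise $\omega$ is real and $(h^\bullet)'(\omega)>0$.

In each case the local inverse of $h^\bullet$ sends $x+\ii\eta$ into $\C_+$ for small $\eta>0$. Uniqueness in \eqref{eq:h} gives $\omega=m^\bullet(x)$. This identifies the support and the density of $\varrho^\bullet$ and shows that $b_j^\bullet=b_j+O(s)$. All the claims follow.
\end{proof}

In particular, Lemma \ref{lem:spiked} applies to $Y_0$, with the pair $(\Sigma_0-t,\Sigma-t)$.

\section{Proof of the main results}\label{app:main}

\begin{proof}[\bf Proof of Theorem \ref{thm:que}]
By linearity we may assume $0\le A\le I$. Write $Z=u_k^\top Au_k$ and $\bar Z=p^{-1}\tr[A\Phi(\gamma_k)]$. Let $g$ be an independent standard Gaussian vector in $\R^p$. For $a\in\{1,2\}$, put $q=\sqrt{2a/p}\,A^{1/2}g$. Then $\|q\|\le3$ w.h.p., and
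\[
\E_g\cos\big(\sqrt p\,\ip q{u_k}\big)=e^{-aZ},\qquad\E_g\big|\tfrac12q^\top\Phi(\gamma_k)q-a\bar Z\big|\lesssim p^{-1/2}.
\]
Apply \eqref{eq:clt} with $L=1$, conditionally on $g$, and average over $g$. This gives $\E e^{-aZ}=e^{-a\bar Z}+O(n^{-c})$ for $a=1,2$. Hence $\E(e^{-Z}-e^{-\bar Z})^2\lesssim n^{-c}$. Since $Z$ and $\bar Z$ are bounded, the claim follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:shrink}]
The estimate \eqref{eq:bulk} is Theorem \ref{thm:que} for a multiple of $\ell(\Sigma)$; the $r$ spiked terms of the normalized trace are $O(1/p)$. The random variables in \eqref{eq:out} and \eqref{eq:null} are bounded, so it suffices to estimate them w.h.p.

For \eqref{eq:out}, replace every eigenvalue $\sigma$ of $\Sigma_0$ and $\Sigma$ by $\sigma(1+s\ell(\sigma))$. Let $\lambda_i(s)$ and $\fa_i(s)$ be the new outlier and its deterministic location. Then $\lambda_i(s)$ is the $i$-th eigenvalue of $Y^\top Y+sY^\top\ell(\Sigma)Y$. W.h.p., $\lambda_i$ is at distance of order one from the rest of the spectrum, and $\|Y\|\lesssim1$. Therefore
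\[
\lambda_i(s)=\lambda_i+s\lambda_i\,u_i^\top\ell(\Sigma)u_i+O(s^2).
\]
Differentiating $h(-\ts_i^{-1})$ in all the eigenvalues gives
\[
\fa_i(s)=\fa_i+s\,\fa_i\psi_i(\ell)+O(s^2).
\]
By Lemmas \ref{lem:stable} and \ref{lem:spiked}(b), $\lambda_i(s)-\fa_i(s)\prec n^{-1/2}$ for $s=0$ and for $s=n^{-1/4}$. Subtracting, we obtain $u_i^\top\ell(\Sigma)u_i=\psi_i(\ell)+O_\prec(n^{-1/4})$.

For \eqref{eq:null}, let $p>n$. W.h.p.\ the circle $|z|=a_{2J}/2$ encloses only the $p-n$ zero eigenvalues of $YY^\top$, and stays at distance of order one from the spectrum. The measure $\varrho$ has no atom at $0$, so $m$ is holomorphic in this disc and has positive real part there. Use Lemma \ref{lem:spiked}(a) where $|\im z|\ge n^{-1/2}$, and the boundedness of the resolvent on the rest of the circle. This gives
\[
v_j^\top U_0U_0^\top v_j=\frac1{2\pi\ii}\oint\frac{\dd z}{z(1+m(z)\ts_j)}+O_\prec(n^{-1/4})=\frac1{1+m(0)\ts_j}+O_\prec(n^{-1/4}).
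\]
Multiply by $\ell(\ts_j)/(p-n)$ and sum over $j$.
\end{proof}

\section{Proof of the auxiliary estimates in Section \ref{sec:rot}}\label{app:blocks}

\begin{proof}[\bf Proof of Lemma \ref{lem:blocks}]
Until the last paragraph, the symbols $m,\varrho,\gamma_l,n_j,\Phi$ refer to the pair $(\Sigma_0-t,\Sigma-t)$. Split each set $\qq{n_{j-1}+1,n_j}\setminus\qq{1,r}$ into blocks of consecutive indices with $M\le|B|\le2M$. The first bound in \eqref{eq:blocks} follows from Lemma \ref{lem:spiked}(b).

Fix a block $B$ and a unit vector $q$. Let $I=[\gamma_{\max B},\gamma_{\min B}]$, so that $n\varrho(I)=|B|-1$, and let $\rho=\varrho(I)/|I|$. By \eqref{eq:sqrt}, we have $|I|^{1/2}\lesssim\rho\lesssim1$, and $\im m(E+\ii\eta)\lesssim\rho$ for $E\in I$ and $\eta\le|I|$. Fix $x\in I$, and put
\[
\nu=\sum_{l\le p}\ip q{u_l^0}^2\delta_{\lambda_l^0},\qquad\phi=c_n^{-1}q^\top\Phi(x)q,\qquad\mu=\nu-\phi\varrho,
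\]
where the sum includes an orthonormal basis of the null space. Write $m_\mu$ for the Stieltjes transform of a signed measure $\mu$.

Let $z=E+\ii\eta$ with $E\in I$ and $|I|M^{-1/2}\le\eta\le|I|$. Then $n\eta\rho\gtrsim M^{1/2}$, so $\Psi(z)\lesssim\rho M^{-1/4}$. The imaginary part of $-z^{-1}q^\top(1+m(z)(\Sigma-t))^{-1}q$ is $\phi\im m(z)+O(\rho|I|^{1/2})$, and $|I|^{1/2}\lesssim(M/n)^{1/3}\le M^{-1/4}$. Lemma \ref{lem:spiked}(a) therefore gives
\begin{equation}\label{eq:immu}
\im m_\mu(z)\prec\rho M^{-1/4},\qquad\im m_{|\mu|}(z)\prec\rho.
\end{equation}
Now take $\eta=|I|M^{-1/2}$ and $\eta'=\sqrt{\eta|I|}=|I|M^{-1/4}$. For every $y\in\R$,
\[
\bigg|\mathbf 1_I(y)-\frac1\pi\int_I\frac{\eta\,\dd E}{(y-E)^2+\eta^2}\bigg|\lesssim1\wedge\frac{\eta|I|}{\operatorname{dist}(y,\partial I)^2}\lesssim\sum_{E\in\partial I}\frac{\eta'^2}{(y-E)^2+\eta'^2}.
\]
Integrating in $y$ and using \eqref{eq:immu}, we find
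\[
|\mu(I)|\lesssim\int_I|\im m_\mu(E+\ii\eta)|\,\dd E+\eta'\sum_{E\in\partial I}\im m_{|\mu|}(E+\ii\eta')\prec\varrho(I)M^{-1/4}.
\]
By Lemma \ref{lem:spiked}(c), the sets $B$ and $\{l:\lambda_l^0\in I\}$ differ by $O_\prec(1)$ indices, each of which carries weight $O_\prec(1/n)$ in $\nu$. Hence
\[
\frac p{|B|}\sum_{l\in B}\ip q{u_l^0}^2=q^\top\Phi(x)q+O_\prec(M^{-1/4}).
\]

By Lemma \ref{lem:stable} and H\"older continuity, this $\Phi(x)$ differs from the original $\Phi(\lambda_l^0)$, $l\in B$, by $O(n^{-c})$ w.h.p. Polarization and a union bound over the blocks give the second bound in \eqref{eq:blocks}.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:exc}]
The vector $Pq$ is a combination, with bounded coefficients, of $u_1^0,\dots,u_r^0$ and at most one unit vector in the kernel of $Y_0^\top$. All of these depend only on $Y_0$. Let $u$ be one of them, with $Y_0Y_0^\top u=s^2u$. Then $|s-s_k|\gtrsim1$ w.h.p., and it suffices to show that $n\ip u{u_k}^2\prec t$.

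The space $\mathcal E$ spanned by $(u,0)$ and $(0,Y_0^\top u)$ has dimension at most two, and it is invariant under $\cH(Y_0)$. With respect to $\mathcal E\oplus\mathcal E^\perp$,
\[
\cH(Y)=\begin{pmatrix}A&\sqrt t\,g^\top\\\sqrt t\,g&\cH'\end{pmatrix}.
\]
The eigenvalues of the real symmetric matrix $A$ are $\pm s+O(\sqrt t)$ w.h.p. Given $Y_0$, the columns of $g$ are centered Gaussian vectors with covariance at most $I/n$, independent of $\cH'$. So their inner products with the eigenvectors of $\cH'$ are $O_\prec(n^{-1/2})$. For $z=s_k+\ii/n$, it follows that
\[
\|g^\top(\cH'-z)^{-1}g\|\prec\frac1n\sum_{e\in\operatorname{spec}\cH'}\frac1{|e-z|}\prec1.
\]
The last step uses Lemma \ref{lem:spiked}(c) for $Y$, and the interlacing of the eigenvalues of $\cH'$ and $\cH(Y)$.

By the Schur complement formula, the compression of $(\cH(Y)-z)^{-1}$ to $\mathcal E$ is $(A-s_k)^{-1}+O_\prec(t)$. The first term is real, and therefore
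\[
\frac n2\ip u{u_k}^2\le\im\,(u,0)^\top(\cH(Y)-z)^{-1}(u,0)\prec t.\qedhere
\]
\end{proof}

\end{document}
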